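\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\cmp}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\outputs}{outputs}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Random Irredundant Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper solves a problem on random sorting networks posed in The Art of Computer Programming vol.~3. Starting from the empty network on $n$ channels, append comparators one at a time, each chosen uniformly from those that are not redundant, until the network sorts. Knuth asked for an estimate of the expected number of comparators, and in particular whether it is $O(n^{1+\varepsilon})$ for every $\varepsilon>0$. We show that it is $\Theta(n\log^3 n)$. With probability tending to one, the network has size $\Theta(n\log^3 n)$ and depth $\Theta(\log^3 n)$. The lower bound comes from inputs that exercise only a small subnetwork. The upper bound comes from controlling all outputs of a random prefix at once.
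\end{abstract}

\section{Introduction}

The two classical constructions of small sorting networks are both carefully engineered. Batcher~\cite{Batcher} merges recursively and uses $O(n\log^2 n)$ comparators. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} reach the optimal order $n\log n$ with an intricate arrangement of expander graphs. It is natural to ask how much is lost if a network is put together with no plan at all.

Choosing every comparator uniformly at random is very wasteful. Even for one fixed input, order $n^2\log n$ comparators are needed in the worst case~\cite{GHR,OT}. The reason is that almost all the chosen comparators join two channels which are already certain to be in order. Such comparators are called redundant.

In Exercise 5.3.4--41 of The Art of Computer Programming vol.~3, Knuth~\cite{Knuth} considers the process without this waste. At each step every irredundant comparator is equally likely to be appended, and the process stops when a sorting network has been reached. He asks for an estimate of the expected number of steps, and whether it is $O(n^{1+\varepsilon})$ for all $\varepsilon>0$. General facts about sorting networks place the number between orders $n\log n$ and $n^2$, and we know of no earlier improvement on either side. The analyses of a single input do not settle the matter, because a comparator stays eligible for as long as any one of the $2^n$ Boolean inputs can make it swap.

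We answer Knuth's question in the affirmative and determine the order of growth: the expected number of steps is $\Theta(n\log^3 n)$. The resulting network has depth $\Theta(\log^3 n)$ with probability tending to one. Thus avoiding redundant comparators is by itself enough to come within a logarithmic factor of Batcher's network, but it is not enough to match it.

Our starting point is the method by which Bundala and Z\'avodn\'y~\cite{BZ} proved the optimal depths for up to 16 channels. They describe a prefix by its set of Boolean outputs, and they show that a prefix cannot be completed by testing it only on inputs $0^py1^q$, which exercise a subnetwork on consecutive channels. We apply these ideas to a random prefix. Subnetworks supply many irredundant comparators, which gives the lower bound. A bound on the whole set of outputs shows that there are not many more, which gives the upper bound. No step of the proof uses a computer.

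\section{Sorting Networks}
\label{sec:networks}

A \defemph{comparator} on $n$ channels is a pair $\cmp{i,j}$ with $1\le i<j\le n$. It puts the smaller of the values on channels $i$ and $j$ on channel $i$, and the larger on channel $j$. Its \defemph{length} is $j-i$. A \defemph{network} $C$ is a finite sequence of comparators, and $C(x)$ is the result of applying them in order to the input $x$. The \defemph{size} of $C$ is the number of its comparators. The \defemph{depth} of $C$ is the largest number of comparators in a subsequence in which any two consecutive members share a channel. Equivalently, it is the number of parallel steps needed to evaluate $C$.

Let $\bb=\{0,1\}$ and $\outputs(C)=\{C(x)\mid x\in\bb^n\}$. An \defemph{inversion} of $x\in\bb^n$ is a comparator $\cmp{i,j}$ with $x_i=1$ and $x_j=0$, and $\inv(x)$ is the number of inversions. A comparator is \defemph{irredundant} after $C$ if it is an inversion of some member of $\outputs(C)$. We denote the set of these comparators by $\irr(C)$. Allowing arbitrary numbers as inputs gives the same set, since we may replace them by zeros and ones according to a threshold. In particular, $C$ is a sorting network if and only if $\irr(C)$ is empty; this is the zero-one principle~\cite{Knuth}.

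\begin{example}
Let $n=3$. After $\cmp{2,3}$ the irredundant comparators are $\cmp{1,2}$ and $\cmp{1,3}$. If we append $\cmp{1,2}$, the input $100$ gives the output $010$, and $\cmp{2,3}$ becomes irredundant again. So a comparator that is redundant at one stage need not remain so.
\end{example}

Write $Z(x)$ for the set of channels on which $x$ has a zero. For an integer $f$ and a set $S$ of channels, define the \defemph{height} of $S$ above $f$ by
\[
h_f(S)=\sum_{v\in S}\max(v-f,0).
\]

\begin{lemma}
\label{lem:basic}
Let $x\in\bb^n$ have $k$ zeros.
\begin{enumerate}
\item[(i)] If $\cmp{i,j}$ is an inversion of $x$, applying it decreases $\inv(x)$ by $j-i$. Otherwise applying it leaves $x$ unchanged.
\item[(ii)] We have $h_k(Z(x))\le\inv(x)$.
\item[(iii)] The number of zeros on channels above $k$ equals the number of ones on channels $1,\dots,k$, and is at most $\sqrt{\inv(x)}$.
\end{enumerate}
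\end{lemma}
\begin{proof}
If the zeros are on channels $v_1<\dots<v_k$, then $\inv(x)=\sum_{a=1}^k(v_a-a)$. This gives (i). It also gives (ii), because $v_a-a\ge\max(v_a-k,0)$. In (iii) the two numbers are equal because $x$ has $k$ zeros, and each of these ones forms an inversion with each of these zeros.
\qed
\end{proof}

Comparators move zeros only down and ones only up. Hence the highest zero never rises and the lowest one never falls. Also, on an input $0^py1^q$ the first $p$ and the last $q$ channels keep their values throughout.

We can now state \defemph{Knuth's process}. Start with the empty network $C$, and while $\irr(C)$ is nonempty, append a uniformly random member of $\irr(C)$. The process stops, since every step decreases $\sum_x\inv(C(x))$. We denote the final network by $K_n$, its size by $R_n$ and its depth by $D_n$. Throughout the paper $n$ is assumed to be sufficiently large.

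\subsection{Known Bounds on $R_n$}

Table~\ref{tab:bounds} compares our bounds with the earlier ones. The earlier lower bound is due to Kahale et al.~\cite{Kahale} and holds for every sorting network. The earlier upper bound is Graham's theorem that a network without redundant comparators has size at most $\binom n2$~\cite[Exercise 5.3.4--51]{Knuth}. Neither is used below.

\begin{table}
\centering
\caption{Bounds on the expected size $\E R_n$.}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3mm}
\begin{tabular}{|l|c|c|}
\hline
 & Lower bound & Upper bound\\
\hline
Earlier & $(1.12-o(1))\,n\log_2 n$ & $\binom n2$\\
\hline
This paper & $(\frac1{12}-o(1))\,n\ln^3 n$ & $O(n\ln^3 n)$\\
\hline
\end{tabular}
\end{table}

The random sorting networks of Angel, Holroyd, Romik and Vir\'ag~\cite{AHRV} are a different model. They use only comparators of length one and always have size $\binom n2$.

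\subsection{Continuous Time}

As in Olesker-Taylor's analysis of the uniform sorter~\cite{OT}, give each of the $\binom n2$ comparators an independent Poisson clock of rate $1$. Let $C_t$ be the network of all comparators that ring during $[0,t]$, in order of ringing, and let $I_t=\irr(C_t)$. A ring is \defemph{useful} if its comparator is irredundant just before it. Put
\[
A=\int_0^\infty |I_t|\,dt .
\]

\begin{lemma}
\label{lem:clocks}
The sequence of useful rings is distributed as $K_n$. If we identify the two, then $\E A=\E R_n$ and $\E(A-R_n)^2=\E R_n$.
\end{lemma}
\begin{proof}
A ring that is not useful changes no output. So $C_t$ computes the same function as its subsequence of useful rings, and $I_t$ changes only at useful rings. Given the past, the wait for the next useful ring is exponential with rate $|I_t|$. The comparator that rings is uniform on $I_t$ and independent of the wait. This proves the first claim. Conditionally on $K_n$, the $R_n$ waits multiplied by their rates are independent exponential variables of mean and variance $1$, and their sum is $A$.
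\qed
\end{proof}

It therefore suffices to estimate $|I_t|$. In Section~\ref{sec:reduction} we show that, with high probability, $|I_t|=O(n\log^2 n/t)$ for all $t\le1$. In Section~\ref{sec:subnetworks} we show that this order is attained when $t$ is a power of $n$ between $n^{-1}$ and $1$. Integration over $t$ contributes the third logarithm.

\section{Output Set Reduction}
\label{sec:reduction}

In this section we bound the length of the longest irredundant comparator at time $t$. We first show that every output has few inversions. This still allows a single zero to lie far above its proper place, so we then show that keeping one zero far up requires many other misplaced zeros. The idea of counting the zeros needed to force a zero on a given channel goes back to work of Alekseev~\cite{Alekseev} and Yao~\cite{Yao} on selection networks. The use of expansion to reduce the number of misplaced values geometrically is familiar from~\cite{AKS}.

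Let $L$ be the least power of two with $L\ge10\ln n$. Thus $\log_2 n\le L<20\ln n$ and $e^{-L}\le n^{-10}$.

\subsection{Outputs with Few Inversions}

Strings with few inversions correspond to partitions of small integers. There are few enough of them to allow a union bound.

\begin{lemma}
\label{lem:count}
For $\ell\ge1$, at most $(n+1)e^{3\ell}$ strings in $\bb^n$ have at most $\ell^2$ inversions.
\end{lemma}
\begin{proof}
A string with zeros on channels $v_1<\dots<v_k$ is determined by $k$ and by the nonzero terms of the nondecreasing sequence $v_a-a$. These terms form a partition of its number of inversions. By the usual generating function bound, the number of partitions of integers up to $\ell^2$ is at most
\[
e^{\lambda\ell^2}\prod_{d\ge1}\frac{1}{1-e^{-\lambda d}}
=\exp\Big(\lambda\ell^2+\sum_{r\ge1}\frac1{r(e^{\lambda r}-1)}\Big)
\le\exp\Big(\lambda\ell^2+\frac{\pi^2}{6\lambda}\Big)
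\]
for every $\lambda>0$. Take $\lambda=1/\ell$.
\qed
\end{proof}

\begin{lemma}
\label{lem:coarse}
With probability at least $1-n^{-8}$, for every power of two $\ell\ge L$, every member of $\outputs(C_{128/\ell})$ has at most $\ell^2$ inversions.
\end{lemma}
\begin{proof}
The claim is trivial for $\ell\ge n$, and we proceed downwards. It suffices to show, for each power of two $\ell$ with $L\le\ell<n$, that the rings during $(64/\ell,128/\ell]$ take every string with at most $4\ell^2$ inversions to a string with at most $\ell^2$ inversions.

Fix a starting string with $k$ zeros and at most $4\ell^2$ inversions. Suppose that the current string has $J>\ell^2$ inversions. Every inversion involves a zero above channel $k$ or a one on channels $1,\dots,k$. By Lemma~\ref{lem:basic}(iii) there are at most $2\sqrt J$ such entries, and each lies in at most $\ell/4$ inversions of length at most $\ell/4$. So at most $\ell\sqrt J/2<J/2$ inversions are this short. Hence inversions of length greater than $\ell/4$ ring at total rate at least $\ell^2/2$.

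By Lemma~\ref{lem:basic}(i), at most $\ell^2$ inversions remain after $12\ell$ such rings. So the probability that more than $\ell^2$ inversions remain after time $64/\ell$ is at most $\Pr[X<12\ell]$, where $X$ is Poisson with mean $32\ell$. We have
\[
\Pr[X<12\ell]\le2^{12\ell}\,\E\,2^{-X}=2^{12\ell}e^{-16\ell}\le e^{-7\ell}.
\]
By Lemma~\ref{lem:count} there are at most $(n+1)e^{6\ell}$ starting strings. The step for $\ell$ therefore fails with probability at most $(n+1)e^{-\ell}\le(n+1)n^{-10}$. There are $O(\log n)$ steps.
\qed
\end{proof}

The next lemma says that $O(n^2\log n)$ uniformly random comparators sort all inputs simultaneously. This question has been discussed before~\cite{SE}, and we claim no novelty for the bound.

\begin{lemma}
\label{lem:finish}
With probability at least $1-2n^{-8}$, the network $C_{6L}$ sorts.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:coarse} we may assume that at time $L\ge128/L$ all outputs have at most $L^2$ inversions. Fix a string with at most $L^2$ inversions. Each of its current inversions rings at rate $1$ and then decreases their number by at least $1$. So after a further time $5L$ the expected number of inversions is at most $L^2e^{-5L}$. By Lemma~\ref{lem:count}, the probability that some such string is then unsorted is at most $(n+1)L^2e^{-2L}\le n^{-8}$.
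\qed
\end{proof}

\subsection{Witnesses}

If the upper channel of a comparator holds a zero after the comparator, then both channels held zeros before it. Reading the network backwards, one zero therefore gives rise to a growing set of channels that must have held zeros. The difficulty is that a zero on the lower channel may have come from either channel, and the input can exploit this choice to slow the growth. We follow all the choices and weight them, so that their number is outweighed by the improbability of slow growth. The argument involves no union bound over inputs.

\begin{lemma}
\label{lem:witness}
Let $b\ge4L$ be a power of two and let $P=\log_2(b/(2L))$. Let $k\ge0$ be an integer and let $j\ge k+(P+L)b$ be a channel. Let $Q$ be the network of rings in a fixed time interval of length $160P/b$. With probability at least $1-2e^{-4L}$, every $x\in\bb^n$ with $Q(x)_j=0$ satisfies $h_k(Z(x))\ge b^2/2$.
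\end{lemma}
\begin{proof}
Cut the interval into $P$ phases of length $160/b$, numbered $1,\dots,P$ from the \emph{latest} to the \emph{earliest}. For $0\le p\le P$ put
\[
f_p=k+(P-p)b,\qquad m_p=2^pL .
\]
Thus $f_P=k$, and $m_p\le m_P=b/2$.

\medskip\noindent\emph{The witnesses.}
We read the rings backwards in time and maintain a multiset of sets of channels, called \defemph{witnesses}. Initially the only witness is $\{j\}$. When we read a ring of $\cmp{u,v}$ in phase $p$, each witness $S$ is updated as follows.
\begin{itemize}
\item If $v\in S$, $u\notin S$, $u>f_{p-1}$ and $|S|<m_p$, then $S$ \defemph{grows}: it is replaced by $S\cup\{u\}$.
\item If $u\in S$ and $v\notin S$, then $S$ \defemph{splits}: it is replaced by the two witnesses $S$ and $(S\setminus\{u\})\cup\{v\}$.
\item Otherwise $S$ is unchanged.
\end{itemize}
During phase $p$ every witness has at most $m_p$ members, all of them above $f_{p-1}$. Along a line of descent, neither $|S|$ nor any height $h_f(S)$ decreases.

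Run $Q$ on an input $x$ with $Q(x)_j=0$. Suppose that all channels of a witness $S$ hold zeros just after a ring of $\cmp{u,v}$. If $v\in S$, then both $u$ and $v$ held zeros just before it. If $u\in S$ and $v\notin S$, then at least one of them did. The other channels are not affected by the ring. So in every case the channels of some successor of $S$ all held zeros just before the ring. By induction, some witness at the end of phase $P$ is contained in $Z(x)$.

Call a witness at the end of phase $p$ \defemph{heavy} if $h_{f_p}(S)\ge m_pb$. The initial witness is heavy for $p=0$, since $j-f_0\ge Lb$. For $p=P$, being heavy means $h_k(S)\ge b^2/2$. So it suffices to show that, with probability at least $1-2e^{-4L}$, all witnesses are heavy at the end of every phase.

\medskip\noindent\emph{The weights.}
In phase $p$ give a witness $S$ the weight
\[
w_p(S)=\exp\big(-16\,h_{f_p}(S)/b\big).
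\]
Note that $w_p(S)\le w_{p-1}(S)\le1$. Let $M_p$ be the sum of $w_p$ over all witnesses at the end of phase $p$, so that $M_0\le1$.

Read backwards, the clocks are still independent Poisson processes of rate~$1$. The rings yet to be read are independent of the current witnesses, and the update of a witness depends only on that witness and the ring. Hence the derivative of the expected total weight is the expectation of a sum over the current witnesses, in which each witness contributes its changes of weight summed over all comparators. These changes are of two kinds.

A split of $S$ by $\cmp{u,v}$ adds the weight $w_p(S)e^{-16(v-u)/b}$. Summed over all comparators, this is at most
\begin{equation}
\label{eq:split}
w_p(S)\,|S|\sum_{d\ge1}e^{-16d/b}\le w_p(S)\,\frac{m_pb}{16}.
\end{equation}
A growth step adds a channel $u>f_{p-1}=f_p+b$, and so it multiplies the weight of $S$ by at most $e^{-16}$.

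Ignoring the losses from growth, we obtain from \eqref{eq:split}
\[
\E M_p\le\exp\Big(\frac{160}{b}\cdot\frac{m_pb}{16}\Big)\,\E M_{p-1}=e^{10m_p}\,\E M_{p-1}.
\]
Since $m_1+\dots+m_{p-1}\le m_p$, it follows that
\begin{equation}
\label{eq:total}
\E M_{p-1}\le e^{10m_p}.
\end{equation}

\medskip\noindent\emph{Slow witnesses.}
Call a witness during phase $p$ \defemph{slow} if its ancestor at the end of phase $p-1$ was heavy and it has fewer than $m_p$ members. Within the phase, a witness that is not slow has no slow descendants. A slow witness $S$ satisfies $h_{f_{p-1}}(S)\ge m_{p-1}b=m_pb/2$. The number of comparators that make it grow is
\begin{align*}
\sum_{v\in S}(v-f_{p-1}-1)-\binom{|S|}2
&=h_{f_{p-1}}(S)-\frac{|S|(|S|+1)}2\\
&\ge\frac{m_pb}2-\frac{m_p^2}2\;\ge\;\frac{m_pb}4 ,
\end{align*}
where the last step uses $m_p\le b/2$. A ring of any of them removes at least $(1-e^{-16})w_p(S)$ from the total weight of slow witnesses.

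Let $g(s)$ be the expected total weight of slow witnesses after time $s$ of phase $p$ has been read. Together with \eqref{eq:split}, the last bound gives
\[
g'(s)\le m_pb\Big(\frac1{16}-\frac{1-e^{-16}}4\Big)g(s)\le-\frac{7}{40}\,m_pb\;g(s).
\]
By \eqref{eq:total} we have $g(0)\le e^{10m_p}$. Therefore
\[
g(160/b)\le e^{10m_p-28m_p}=e^{-18m_p}.
\]

Suppose that some witness $S$ is not heavy at the end of phase $p$, although its ancestor at the end of phase $p-1$ was heavy. Every member of $S$ exceeds $f_p+b$, so $|S|<m_p$ and $S$ is slow. Its weight is greater than $e^{-16m_p}$. By Markov's inequality, such a witness exists with probability at most $e^{-2m_p}$. Finally, $\sum_{p\ge1}e^{-2m_p}\le2e^{-4L}$.
\qed
\end{proof}

\subsection{The Longest Irredundant Comparator}

We now combine the two estimates. To pass from zeros to ones we use the reflection of a network, a symmetry pointed out by Knuth in connection with~\cite{BZ}. For $t>0$ put
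\[
H(t)=\min\Big(n,\ \frac{1600L^2}{\min(t,50)}\Big).
\]

\begin{lemma}
\label{lem:length}
With probability at least $1-n^{-7}$, the network $C_{6L}$ sorts, and for all $t>0$ every comparator in $I_t$ has length at most $H(t)$.
\end{lemma}
\begin{proof}
For each power of two $b$ with $4L\le b\le n$, apply Lemma~\ref{lem:witness} to the interval that starts at time $256/b$. Do this for every $0\le k\le n$ and every admissible channel $j$. Since $P\le\log_2 n\le L$, the interval ends before time $200L/b$. There are fewer than $n^3$ applications, so they all succeed with probability at least $1-n^{-30}$. Assume that they do, and that the conclusions of Lemmas~\ref{lem:coarse} and~\ref{lem:finish} hold.

Let $x\in\outputs(C_{256/b})$ have $k$ zeros. By Lemma~\ref{lem:basic}(ii), and Lemma~\ref{lem:coarse} with $\ell=b/2$,
\[
h_k(Z(x))\le\inv(x)\le b^2/4<b^2/2 .
\]
So at the end of the interval the string has no zero on any channel $j\ge k+(P+L)b$. The highest zero never rises. Hence, for all $t\ge200L/b$, an output of $C_t$ with $k$ zeros has all its zeros below channel $k+2Lb$.

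Reversing the order of the channels and exchanging $0$ with $1$ turns $\cmp{i,j}$ into $\cmp{n+1-j,n+1-i}$, and it preserves the distribution of the clocks. So, at the cost of doubling the failure probability, we may also assume that such an output has all its ones above channel $k+1-2Lb$. The total failure probability is less than $n^{-7}$. We conclude that all comparators in $I_t$ have length less than $4Lb$ whenever $t\ge200L/b$.

Given $t>0$, let $t'=\min(t,50)$ and let $b$ be the least power of two with $b\ge200L/t'$. Then $b\ge4L$, $t\ge200L/b$ and $4Lb<1600L^2/t'$. If $b\le n$, the claim follows from the previous paragraph. If $b>n$, then $H(t)=n$ and the claim is trivial.
\qed
\end{proof}

\section{Subnetworks: a Source of Irredundant Comparators}
\label{sec:subnetworks}

We turn to the lower bound. On inputs $0^py1^q$ a network behaves like its subnetwork on the channels of $y$, so a comparator that is irredundant after the subnetwork is also irredundant after the whole network. Bundala and Z\'avodn\'y~\cite{BZ} use such inputs to obtain smaller unsatisfiable formulas. Here they let us discard all rings that leave a window of $m+1$ consecutive channels. Within the window, a few well-placed zeros are enough to hold a zero on the top channel.

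\begin{lemma}
\label{lem:subnet}
Let $t>0$ and let $0\le m<n$ be an integer. There is a random variable $Y_t\ge0$ such that
\[
|I_t|\ge(n-m)m-Y_t\qquad\text{and}\qquad\E Y_t\le n\,e^{2\sqrt{mt}} .
\]
\end{lemma}
\begin{proof}
Fix a channel $j>m$ and let $W=\{j-m,\dots,j\}$. For $0\le s\le t$, let $B_s$ be the set of all $u\in W$ for which there are channels $u=u_0<u_1<\dots<u_q=j$, with $q\ge0$, such that $\cmp{u_0,u_1},\dots,\cmp{u_{q-1},u_q}$ ring at increasing times in $(s,t]$. The sets $B_s$ shrink as $s$ increases, and $B_t=\{j\}$.

Take the input that has zeros on $B_0$ and on all channels below $W$, and ones elsewhere. The channels outside $W$ keep their values. We claim that at every time $s\le t$ all channels of $B_s$ hold zeros. This is true at time $0$. Suppose that it is true just before a ring of $\cmp{u,v}$ at time $s$. The only channel that can lose a zero is $v$. If $v\in B_s$, then either $u$ lies below $W$, or $u\in B_{s'}$ for all $s'<s$. In both cases $u$ holds a zero just before the ring, so $v$ keeps its zero. This proves the claim.

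At time $t$, channel $j$ therefore holds a zero, while $W$ contains only $|B_0|$ zeros in all. So at least $m-|B_0|$ comparators of the form $\cmp{i,j}$ belong to $I_t$.

There are $\binom mq$ choices of $u_0<\dots<u_{q-1}$. For each choice, the expected number of ways in which the $q$ comparators ring at increasing times is $t^q/q!$. Hence
\[
\E|B_0|\le\sum_{q\ge0}\binom mq\frac{t^q}{q!}
\le\sum_{q\ge0}\frac{(mt)^q}{(q!)^2}
\le\Big(\sum_{q\ge0}\frac{(\sqrt{mt})^q}{q!}\Big)^2=e^{2\sqrt{mt}} .
\]
Let $Y_t$ be the sum of $|B_0|$ over the $n-m$ choices of $j$.
\qed
\end{proof}

The square root in the exponent accounts for two of the three logarithms. It lets us take $m$ as large as $\ln^2(1/t)/(4t)$ while $\E|B_0|$ stays at most $1/t$.

\begin{lemma}
\label{lem:lower}
There is a random variable $Y\ge0$ with $\E Y\le n\ln n$ such that $A\ge(\frac1{12}-o(1))\,n\ln^3 n-Y$. The $o(1)$ term is not random.
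\end{lemma}
\begin{proof}
Let $\tau_1=\ln n-3\ln\ln n$. For $t=e^{-\tau}$ with $0\le\tau\le\tau_1$, apply Lemma~\ref{lem:subnet} with $m=\lfloor\tau^2e^\tau/4\rfloor$. Then $m\le n/\ln n$ and $\E Y_t\le ne^\tau=n/t$. So $Y=\int_{e^{-\tau_1}}^1Y_t\,dt$ has expectation at most $n\tau_1\le n\ln n$, and
\begin{align*}
A+Y\ge\int_{e^{-\tau_1}}^1(n-m)m\,dt
&\ge\Big(1-\frac1{\ln n}\Big)\,n\int_0^{\tau_1}\Big(\frac{\tau^2}4-e^{-\tau}\Big)d\tau\\
&=\Big(\frac1{12}-o(1)\Big)\,n\ln^3 n .
\end{align*}
\qed
\end{proof}

\section{Size and Depth}
\label{sec:results}

We can now answer Knuth's question. Splitting the range of integration at $t=1/n$ and $t=50$ gives
\[
\int_0^{6L}H(t)\,dt\le\Lambda,\qquad\text{where}\quad
\Lambda=1+1600L^2\ln(50n)+192L^3=\Theta(\ln^3 n).
\]
Call a ring at time $t$ \defemph{short} if $t\le6L$ and its comparator has length at most $H(t)$. On the event of Lemma~\ref{lem:length}, every useful ring is short, since $H$ is continuous. So $K_n$ is then a subsequence of the short rings.

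\begin{theorem}
\label{thm:size}
There is an absolute constant $c$ such that
\[
\Big(\frac1{12}-o(1)\Big)\,n\ln^3 n\;\le\;\E R_n\;\le\;c\,n\ln^3 n .
\]
Bounds of the same form hold for $R_n$ itself with probability tending to one. In particular, $\E R_n=O(n^{1+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:clocks}, $\E R_n=\E A=\int_0^\infty\E|I_t|\,dt$. The lower bound on $\E R_n$ follows from Lemma~\ref{lem:lower}.

There are at most $nH(t)$ comparators of length at most $H(t)$. So Lemma~\ref{lem:length} gives $\E|I_t|\le nH(t)+n^2n^{-7}$ for $t\le6L$. Now let $t\ge6aL$ for an integer $a\ge1$. The network $C_t$ sorts as soon as the rings in one of the first $a$ consecutive intervals of length $6L$ form a sorting network. These events are independent, so $\E|I_t|\le n^2n^{-7a}$. Altogether,
\[
\E R_n\le n\Lambda+6Ln^{-5}+6L\sum_{a\ge1}n^{2-7a}=n\Lambda+o(1).
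\]

The number of short rings is Poisson with mean at most $n\Lambda$. Hence $R_n\le2n\Lambda$ with probability tending to one. For the other direction, Markov's inequality shows that $Y\le n\ln^2 n$ in Lemma~\ref{lem:lower} with probability at least $1-1/\ln n$. By Lemma~\ref{lem:clocks}, $\Pr[\,|A-R_n|>n\,]\le\E R_n/n^2=o(1)$. Thus $R_n\ge(\frac1{12}-o(1))\,n\ln^3 n$ with probability tending to one.
\qed
\end{proof}

The process chooses one comparator at a time and makes no attempt to fill layers. Nevertheless, the depth of its network is within a constant factor of the least that its size permits.

\begin{theorem}
\label{thm:depth}
There is an absolute constant $c'$ such that, with probability tending to one,
\[
\Big(\frac16-o(1)\Big)\ln^3 n\;\le\;D_n\;\le\;c'\ln^3 n .
\]
\end{theorem}
\begin{proof}
A parallel step contains at most $n/2$ comparators, so the lower bound follows from Theorem~\ref{thm:size}.

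For the upper bound, we count sequences of $q$ short rings at increasing times in which any two consecutive members share a channel. A given comparator shares a channel with at most $4H(t)$ comparators of length at most $H(t)$. The expected number of such sequences is therefore at most
\[
\int_{0<t_1<\dots<t_q\le6L}nH(t_1)\prod_{a=2}^q4H(t_a)\;dt_1\cdots dt_q
\le n\,\frac{(4\Lambda)^q}{q!}\le n\Big(\frac{4e\Lambda}q\Big)^q .
\]
For $q=\lceil30\Lambda\rceil$ this is at most $ne^{-q}=o(1)$. So with probability tending to one there is no such sequence, and $K_n$ is a subsequence of the short rings. Then $D_n<q$.
\qed
\end{proof}

Theorem~\ref{thm:size} determines the order of $\E R_n$ but not its leading constant, and we have made no effort to optimise $c$. It remains open whether $\E R_n/(n\ln^3 n)$ converges and, if so, what the limit is.

\end{document}
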